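# Limits of photon-number selectivity in coherent perfect absorption of quantum light

Claude

*Autonomous unpublished manuscript*

A coherent perfect absorber removes one standing wave from the field, and the number of photons it takes depends on the quantum state of the two incident beams. In this paper, we derive a representation of the absorption statistics that covers general mixed and entangled inputs. We use it to find, up to universal constant factors, the largest probability of absorbing exactly $n$ photons from two single-mode beams. The result is a single law in the photon number, the entanglement of the beams, and the asymmetry and imperfection of the absorber, and we construct states that attain it. For a perfect symmetric absorber the optimum scales as $n^{-1/3}$ with separable beams, and it becomes of order one only at a Schmidt number of order $\sqrt n$. We also determine the largest Fock-state fidelity at a given Wigner negativity, up to constant factors, and show that beams with many modes can break the $n^{-1/3}$ law.

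## 1. Introduction

In coherent perfect absorption (CPA), interference directs two incident waves into a field pattern that is dissipated completely [1]. For a thin film, this pattern is the standing wave with an anti-node on the film [2]. With quantum light, interference also controls how many photons are absorbed together. This has been studied for two-photon states [3–5] and for squeezed light [6].

Vetlugin [7] unified these effects by quantizing the standing waves: the cosine wave is transferred to the absorber and the sine wave passes unchanged. He evaluated this transformation for Bell, NOON, squeezed, EPR and cat states, and concluded that a chosen Fock state can be absorbed with high probability. The mode decomposition was later extended to multiport devices [8]. These theories give the outcome once an input is specified. They do not say how selective CPA can be, which inputs are best, or what resource selectivity requires.

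In this paper, we answer these questions for every photon number $n\ge1$. Let each beam occupy one mode. Let the lossy standing wave take fractions $T$ and $R=1-T$ from the two beams, and let it be absorbed with efficiency $\eta$. Denote by $P_n^{\max}$ the supremum of the probability of absorbing exactly $n$ photons, taken over all inputs of Schmidt number at most $D$, with no limit on their energy. We prove that

$$
c_0\Lambda\le P_n^{\max}\le10\Lambda,\qquad
\Lambda=\min\left\{1,\ \left(\frac{D^2}{4TRn}\right)^{1/3},\ \frac1{\sqrt{(1-\eta)n}}\right\},\tag{1.1}
$$

where $c_0>0$ is a universal constant. The absorber of Ref. [7] is the case $T=R=1/2$, $\eta=1$.

The closest earlier results concern lossless beamsplitters. A balanced beamsplitter turns a separable input into Wigner-positive outputs [9], and the link between partial transposition and the phase-space distribution of an output mode underlies several entanglement criteria [10,11]. The largest fidelity of a Wigner-positive state with the Fock state $|n\rangle$ was found in Ref. [12] for $n=1,2$ and bounded numerically for $n\le10$. The exponent $1/3$ is familiar from amplitude-squeezed coherent states, whose smallest photon-number spread scales as $n^{1/3}$ [13]. To our knowledge, neither the upper bound for arbitrary states nor the optimal dependence on entanglement has been obtained before.

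We first fix the model and the classical benchmark (Section 2). Next, we derive the general statistics and the upper bound (Section 3), and construct states that attain it (Section 4). Finally, we treat continuous variable and multimode states (Section 5).

## 2. Classical regime of CPA

The input travelling waves have amplitudes $\hat a$ and $\hat b$. The lossy and the lossless standing waves are

$$
\hat c=\sqrt T\,\hat a+\sqrt R\,\hat b,\qquad \hat s=\sqrt R\,\hat a-\sqrt T\,\hat b.\tag{2.1}
$$

We label the beams so that $T\ge R>0$. The absorber starts in its ground state and takes each photon of the lossy wave with probability $\eta\in(0,1]$. If $Q_m$ is the probability that this wave contains $m$ photons, then $n$ photons are absorbed with probability

$$
P_n=\sum_{m\ge n}Q_m\,B(n|m),\qquad B(n|m)=\binom mn\eta^n(1-\eta)^{m-n}.\tag{2.2}
$$

Coherent inputs give Poisson statistics, and classical light is a mixture of coherent inputs. The best classical result is therefore obtained when the mean absorbed number equals $n$:

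$$
P_n^{\rm cl}=\frac{e^{-n}n^n}{n!},\qquad \frac1{e\sqrt n}\le P_n^{\rm cl}\le\frac1{\sqrt{2\pi n}}.\tag{2.3}
$$

## 3. Quantum regime of CPA

### *3.1 Absorption statistics of a general state*

In Sections 3.1 and 3.2, each beam may carry $K$ internal modes, such as polarizations or pulse shapes, all obeying (2.1). Then $Q_m$ is the distribution of $\hat N=\sum_{j=1}^K\hat c_j^\dagger\hat c_j$. Quadratures are defined by $\hat a=(\hat x_a+i\hat p_a)/\sqrt2$, and likewise for the other modes.

Let $\Gamma$ denote transposition of beam $b$ in the Fock basis. We measure the entanglement of the input $\rho$ by

$$
\mathcal N=\|\rho^\Gamma\|_1\ge1,\tag{3.1}
$$

which we assume to be finite. A pure state with Schmidt probabilities $q_i$ has $\mathcal N=(\sum_i\sqrt{q_i})^2$ [14]. A state of Schmidt number at most $D$ is a mixture of pure states with at most $D$ Schmidt terms, so it has $\mathcal N\le D$. Separable states have $\mathcal N=1$, as do all other states with a positive partial transpose.

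For $|\theta|<\pi$, put $t=\tan(\theta/2)$. Mehler's formula gives the Weyl symbol of a single-mode phase shift:

$$
\frac{e^{i\theta\hat c^\dagger\hat c}}{1-it}\ \longleftrightarrow\ \exp\left[it(x_c^2+p_c^2)\right].\tag{3.2}
$$

Partial transposition reverses the sign of $p_b$ in a Weyl symbol [15]. It therefore replaces the quadratures of the lossy wave by

$$
\hat X=\sqrt T\hat x_a+\sqrt R\hat x_b,\qquad \hat Y=\sqrt T\hat p_a-\sqrt R\hat p_b,\qquad[\hat X,\hat Y]=i\gamma,
$$

where $\gamma=T-R\in[0,1)$.

For $\gamma>0$, the operators $\hat X/\sqrt\gamma$ and $\hat Y/\sqrt\gamma$ are the quadratures of a mode. We apply (3.2) to this mode with $\gamma t$ in place of $t$. The operator with symbol $\exp[it(X^2+Y^2)]$ is then found to be $e^{i\Phi\hat U}/(1-i\gamma t)$, where

$$
\hat U=\hat X^2+\hat Y^2-\gamma\ge0,\qquad \Phi(\theta)=\gamma^{-1}\arctan(\gamma t).\tag{3.3}
$$

For $\gamma=0$, the operators $\hat X$ and $\hat Y$ commute, and the same expression holds with $\Phi=t$.

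Since $(1-i\gamma t)/(1-it)=T+Re^{i\theta}$, multiplying over the internal modes gives

$$
\left[(T+Re^{i\theta})^K e^{i\theta\hat N}\right]^\Gamma=e^{i\Phi(\theta)\hat U},\tag{3.4}
$$

with $\hat U$ now summed over these modes. The right-hand side is unitary for every $\theta$, which is the property we need.

If $\hat O$ and $\hat O^\Gamma$ are bounded, then $\mathrm{Tr}\,\rho\hat O=\mathrm{Tr}\,\rho^\Gamma\hat O^\Gamma$. This follows by truncating both Fock bases and passing to the limit. Hence

$$
G(\theta)\equiv(T+Re^{i\theta})^K\sum_mQ_me^{im\theta}=\int_0^\infty e^{iu\Phi(\theta)}\,d\mu(u).\tag{3.5}
$$

Here $\mu$ is the distribution of $\hat U$ in $\rho^\Gamma$. It is a real signed measure with total variation at most $\mathcal N$.

The Fourier coefficients of $G$ are the probabilities

$$
F_m=\sum_{j=0}^K\binom KjR^jT^{K-j}Q_{m-j},\tag{3.6}
$$

with $Q_m=0$ for $m<0$. In particular, $|G|\le1$. Because $\Phi$ is odd,

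$$
F_m=\int d\mu(u)\ \frac1\pi\int_0^\pi\cos S(\theta)\,d\theta,\qquad S(\theta)=u\Phi(\theta)-m\theta.\tag{3.7}
$$

Thus the statistics of the lossy wave, after adding an independent binomial count, is a superposition of kernels that do not depend on the state. The input enters only through the weights $\mu$, and entanglement limits how negative they can be.

### *3.2 Upper bound for a perfect absorber*

For $\gamma>0$, the kernels in (3.7) are Fourier coefficients of powers of a Blaschke factor, whose $1/3$-power decay was studied in Ref. [16] by van der Corput's method. Bounding the kernels directly would give an estimate linear in $\mathcal N$, which is not optimal. Instead, we use $|G|\le1$ near $\theta=0$ and $\theta=\pm\pi$, and use (3.5) only in between. A similar splitting is standard in Fourier restriction theory [17].

We need the elementary van der Corput bound. If $S'$ is monotone and $|S'|\ge\delta$ on an interval, then

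$$
\left|\int e^{iS}d\theta\right|\le\frac2\delta.\tag{3.8}
$$

It follows by applying the second mean value theorem to $(1/S')\cdot S'\cos(S+\alpha)$, for any constant $\alpha$.

Put

$$
\kappa=4TR=1-\gamma^2,\qquad Z_m=\left(\frac{\mathcal N^2}{\kappa m}\right)^{1/3},
$$

and suppose that $Z_m\le1/5$, so that $m\ge125$. Choose $t_0=2^{1/3}Z_m<0.252$. Let $[\theta_0,\theta_1]$ be the interval on which $t_0\le t\le1/(\gamma^2t_0)$, with $\theta_1=\pi$ if $\gamma=0$. The rest of $[0,\pi]$ has length at most $2(1+\gamma^2)t_0$. Therefore

$$
\pi F_m\le2(1+\gamma^2)t_0+\mathcal N\sup_{u\ge0}\left|\int_{\theta_0}^{\theta_1}\cos S\,d\theta\right|.\tag{3.9}
$$

Differentiating (3.3), we find

$$
\Phi'=\frac{1+t^2}{2(1+\gamma^2t^2)},\qquad \frac{\Phi''}{\Phi'}=\frac{\kappa}{t^{-1}+\gamma^2t}.
$$

The function $t^{-1}+\gamma^2t$ is convex, and it equals $t_0^{-1}+\gamma^2t_0$ at both ends of the chosen interval (for $\gamma=0$ it is simply decreasing). So on this interval

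$$
S''=(S'+m)\frac{\Phi''}{\Phi'}\ge\lambda\,(S'+m)\ge0,\qquad \lambda=\frac{\kappa t_0}{1+t_0^2}.\tag{3.10}
$$

Set $\delta=\sqrt{2m\lambda}$. Then $\delta^2/m^2\le2t_0/m<0.0041$.

Since $S'$ is non-decreasing, the set where $|S'|\ge\delta$ consists of at most two intervals. By (3.8), they contribute at most $4/\delta$ to the integral in (3.9). By (3.10), the set where $|S'|<\delta$ has length at most

$$
\frac1\lambda\ln\frac{m+\delta}{m-\delta}\le\frac{4}{\delta\,(1-\delta^2/m^2)}\le\frac{4.02}\delta.
$$

The integral is therefore at most $8.02/\delta$, for every $u\ge0$.

Next, $\mathcal N/\delta=2^{-2/3}\sqrt{1+t_0^2}\,Z_m\le0.65\,Z_m$. Substituting into (3.9) and using $1+\gamma=2T$, we obtain

$$
F_m\le\frac{2.52(1+\gamma^2)+5.22}{\pi}\,Z_m\le5TZ_m.\tag{3.11}
$$

Let $\beta_K$ be the largest binomial weight in (3.6), attained at $j=j_*$. Then $\beta_KQ_n\le F_{n+j_*}$ and $Z_{n+j_*}\le Z_n$. Hence

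$$
Q_n\le\frac{5T}{\beta_K}\left(\frac{\mathcal N^2}{4TRn}\right)^{1/3}.\tag{3.12}
$$

We assumed $Z_n\le1/5$. Otherwise (3.12) holds trivially, because $\beta_K\le\beta_1=T$.

For single-mode beams the prefactor in (3.12) equals 5. For $K$ modes it is $O(1+\sqrt{KTR})$, by Chebyshev's inequality for the binomial distribution.

### *3.3 Upper bound for an imperfect absorber*

From here until Section 5.2, we take $K=1$. For fixed $n$, the numbers $\nu_m=\eta B(n|m)$ with $m\ge n$ form a negative binomial distribution. Its mean and variance are

$$
\bar m=\frac{n+1}\eta-1,\qquad \sigma^2=\frac{(n+1)(1-\eta)}{\eta^2}.\tag{3.13}
$$

Equations (2.2) and (3.12) immediately give $P_n\le5Z_n/\eta$.

For $\eta<1$ there is a second bound. The characteristic function of $\nu_m$ has modulus

$$
\left[1+\frac{4(1-\eta)}{\eta^2}\sin^2\frac\theta2\right]^{-(n+1)/2}\le\left[1+\frac{2\sigma^2\theta^2}{\pi^2}\right]^{-1},\qquad|\theta|\le\pi,
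$$

where we used $|\sin(\theta/2)|\ge|\theta|/\pi$ and Bernoulli's inequality. Fourier inversion gives $\nu_m\le\pi/(2\sqrt2\,\sigma)$. Therefore every input satisfies

$$
P_n\le\max_mB(n|m)\le\frac{1.2}{\sqrt{(1-\eta)n}}.\tag{3.14}
$$

For $\eta\ge1/2$, the first bound gives $P_n\le10Z_n$. For $\eta<1/2$, Eq. (3.14) gives $P_n\le1.7n^{-1/2}\le1.7Z_n$.

This proves the upper bound in (1.1). It also proves the stronger statement in which $D$ is replaced by $\mathcal N$.

## 4. CPA of states with a given Schmidt number

### *4.1 CPA of optimal states*

We now prove the lower bound in (1.1). Note that $n^{-1/2}\le\Lambda\le1$. If $\eta\le1/2$, or if $n$ is below a fixed number $n_0$, coherent light already reaches a constant multiple of $\Lambda$, by (2.3). We may therefore assume that $\eta>1/2$ and $n\ge n_0$.

In this case (3.13) gives $n\le\bar m\le2n+1$ and $\sigma^2\le8/\Lambda^2$. By Chebyshev's inequality, the window

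$$
m\ge n,\qquad|m-\bar m|\le4/\Lambda\tag{4.1}
$$

carries at least half of the distribution $\nu_m$. Since $B(n|m)\ge\nu_m$, it suffices to find one input with $Q_m$ at least a constant multiple of $\Lambda$ throughout this window.

The idea is to imitate the wave function of a Fock state on a short interval of the quadrature $x_c$. Its phase is nonlinear in $x_c$, so it does not split into a sum of phases of the two beams. On a sufficiently small cell it nearly does, and each cell costs one Schmidt term.

Define

$$
k_0=\sqrt{2\bar m+1},\qquad k(x)=\sqrt{k_0^2-x^2},\qquad\varphi(x)=\int_0^xk(x')\,dx',
$$

so that $2n\le k_0^2\le7n$. For a small constant $\varepsilon\le1/10$, set

$$
L=\varepsilon\Lambda k_0,\qquad M=\min\{D,\lceil\Lambda\sqrt n\,\rceil\},\qquad d=L/M.\tag{4.2}
$$

Divide $[0,L]$ into $M$ cells of length $d$, with indicator functions $\chi_l$. In the variables $y_a=x_a/\sqrt T$ and $y_b=x_b/\sqrt R$, we take the input wave function

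$$
\Xi(x_a,x_b)=\frac1{\sqrt M}\sum_{l=1}^M
\frac{\chi_l(y_a)\,e^{iT\varphi(y_a)}}{T^{1/4}\sqrt d}\;
\frac{\chi_l(y_b)\,e^{iR\varphi(y_b)}}{R^{1/4}\sqrt d}.\tag{4.3}
$$

This is a normalized, maximally entangled state of Schmidt rank $M\le D$.

The standing-wave quadratures are

$$
x_c=Ty_a+Ry_b,\qquad x_s=\sqrt{TR}\,(y_a-y_b).
$$

The state is thus supported in $0\le x_c\le L$ and $|x_s|\le\sqrt{TR}\,d$. Let $h(x_s)$ be the normalized indicator function of the latter interval, and let $\psi_m$ be the wave function of $|m\rangle$. Projecting on $\psi_m(x_c)h(x_s)$ gives

$$
Q_m\ge|\langle\psi_mh|\Xi\rangle|^2=\frac L2\left|\overline{\psi_m(x_c)\,e^{i\Theta}}\right|^2,\qquad\Theta=T\varphi(y_a)+R\varphi(y_b).\tag{4.4}
$$

The bar denotes the uniform average over the $M$ squares in which $y_a$ and $y_b$ share a cell. Three estimates determine this average.

First, the phase of the input follows $\varphi(x_c)$. On $[0,L]$ we have $k\ge k_0/2$ and $|\varphi''|\le2L/k_0$. Expanding about $x_c$, where the linear terms cancel, we get

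$$
|\Theta-\varphi(x_c)|\le\frac{TR\,d^2L}{k_0}\le7\varepsilon^3\,\frac{TRn\Lambda^3}{M^2}\le2\varepsilon^3.\tag{4.5}
$$

The last step uses $\Lambda^3\le D^2/(4TRn)$ if $M=D$. It uses $M^2\ge\Lambda^2n$ and $TR\le1/4$ otherwise.

Second, all Fock states in the window (4.1) have nearly the same local phase. The Plancherel–Rotach formula (Theorem 8.22.9 of Ref. [18]) states that, uniformly for $|x|\le\sqrt m$,

$$
\psi_m(x)=\sqrt{\frac2{\pi k_m(x)}}\left[\cos\left(\varphi_m(x)-\frac{m\pi}2\right)+O(m^{-1})\right].
$$

Here $k_m(x)=\sqrt{2m+1-x^2}$ and $\varphi_m(x)=\int_0^xk_m$. The formula applies on $[0,L]$ because $L<\sqrt n$.

In the window we have $|k_m-k|\le16/(\Lambda k_0)$ on $[0,L]$. Consequently $|\varphi_m-\varphi|\le16\varepsilon$ and $k_m/k_0=1+O(\varepsilon^2+n^{-1/2})$. Thus

$$
\psi_m(x)=\sqrt{\frac2{\pi k_0}}\left[\cos\left(\varphi(x)-\frac{m\pi}2\right)+O(\varepsilon+n^{-1/2})\right],\tag{4.6}
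$$

with universal implied constants.

Third, the rapidly oscillating term averages out. At fixed $y_b$, the derivative of $2\varphi(x_c)$ with respect to $y_a$ is monotone and at least $k_0/2$. Also, $M\le2\Lambda\sqrt n$ implies $k_0d\ge\varepsilon\sqrt n$. Hence (3.8) gives

$$
\left|\overline{e^{2i\varphi(x_c)}}\right|\le\frac4{k_0d}\le\frac4{\varepsilon\sqrt n}.\tag{4.7}
$$

We now use the identity $2\cos(\varphi-m\pi/2)\,e^{i\varphi}=i^m+i^{-m}e^{2i\varphi}$. Together with (4.5)–(4.7), it gives

$$
\left|\overline{\psi_m(x_c)\,e^{i\Theta}}\right|\ge\sqrt{\frac2{\pi k_0}}\left[\frac12-O(\varepsilon)-O\!\left(\frac1{\varepsilon\sqrt n}\right)\right].
$$

Fix $\varepsilon$ small and then $n_0$ large, so that the bracket is at least $1/3$. Neither choice depends on $D$, $T$ or $\eta$. Equation (4.4) then yields $Q_m\ge\varepsilon\Lambda/(9\pi)$ throughout the window, and so

$$
P_n\ge\frac{\varepsilon}{18\pi}\,\Lambda.\tag{4.8}
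$$

This completes the proof of (1.1).

The state (4.3) has $\mathcal N=M$, so the bound in terms of $\mathcal N$ is also optimal up to a constant factor. The sharp cell edges are inessential. Truncating both Fock bases gives finite-energy states of no larger Schmidt rank, with $P_n$ arbitrarily close to that of (4.3).

### *4.2 CPA of a few photons*

The bound (3.12) has the optimal exponent, but it says nothing for $n\le125$. For the absorber with $T=R=1/2$ and $\eta=1$, a two-copy argument of the type used in Ref. [19] gives a bound that is useful at small $n$.

By linearity it suffices to consider a pure input $\Xi$ of Schmidt rank at most $D$. Let $\Psi=|n\rangle_c|h\rangle_s$ be its normalized projection on $\hat N=n$. Let $q_1\ge q_2\ge\dots$ be the Schmidt probabilities of $\Psi$ with respect to the travelling waves. The best rank-$D$ approximation of $\Psi$ keeps its $D$ largest Schmidt terms, so

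$$
P_n=|\langle\Psi|\Xi\rangle|^2\le\sum_{i\le D}q_i\le\Big(D\sum_iq_i^2\Big)^{1/2}.\tag{4.9}
$$

The purity $\sum_iq_i^2$ is the mean value, in two copies of $\Psi$, of the operator that exchanges the two $a$ modes. Introduce the difference modes $\hat c_-=(\hat c-\hat c')/\sqrt2$ and $\hat s_-=(\hat s-\hat s')/\sqrt2$ of the two copies. The exchange acts as $\hat c_-\leftrightarrow-\hat s_-$ and leaves the sum modes unchanged.

The two difference modes are in a product state. The purity is therefore the overlap of their states, and it cannot exceed the largest eigenvalue of the state of $\hat c_-$.

That state is one output of a balanced beamsplitter fed with $|n\rangle|n\rangle$. Its nonzero eigenvalues are $4^{-n}\binom{2j}j\binom{2n-2j}{n-j}$, for $0\le j\le n$ [20]. Each is at most $4^{-n}\binom{2n}n$ by Vandermonde's identity. Hence

$$
P_n\le2^{-n}\sqrt{D\binom{2n}n}\le\left(\frac{D^2}{\pi n}\right)^{1/4}.\tag{4.10}
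$$

For separable beams, this gives $P_n<1/2$ for every $n\ge5$. Reference [7] lists coherent and squeezed beams as an input that creates a NOON state of the standing waves, which is then absorbed as a whole with probability $1/2$. Equation (4.10) shows that no separable input does this for five or more photons. That description applies only approximately, and after post-selection on the total photon number, as in the experiment of Ref. [21].

## 5. CPA of continuous variable and multimode states

### *5.1 CPA of states with a given Wigner negativity*

Let $W$ be the Wigner function of the lossy wave, and suppose that $\mathcal W=\int|W|\,dx\,dp$ is finite. Since $1/(1-it)=(1+e^{i\theta})/2$, Eq. (3.2) gives

$$
\frac{1+e^{i\theta}}2\sum_mQ_me^{im\theta}=\int W(x,p)\,e^{i(x^2+p^2)\tan(\theta/2)}\,dx\,dp.\tag{5.1}
$$

For $\mathrm{Im}\,\theta>0$ this is the usual overlap formula with a decaying Gaussian symbol. Real $\theta$ follows by dominated convergence.

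Equation (5.1) has the form (3.5) with $T=R=1/2$ and a measure of total variation at most $\mathcal W$. Section 3.2 therefore shows that every single-mode state $\varrho$ obeys

$$
\langle n|\varrho|n\rangle\le5\left(\frac{\mathcal W^2}n\right)^{1/3}.\tag{5.2}
$$

If the input has a non-negative Wigner function, so does the lossy wave. A perfect absorber then has $P_n\le5n^{-1/3}$, whatever the value of $T$. This covers all Gaussian inputs, including EPR states with arbitrarily strong entanglement. Entanglement is thus necessary for high selectivity, but the Gaussian kind is not sufficient.

The bound (5.2) is optimal up to a constant factor. For $T=R=1/2$, the function $W$ is the joint distribution of the commuting operators $\hat X$ and $\hat Y$ in $\rho^\Gamma$, so $\mathcal W\le\mathcal N$. Given $\mathcal W_0\ge1$, we use the inputs of Section 4.1 with $\eta=1$ and $D=\lfloor\mathcal W_0\rfloor\ge\mathcal W_0/2$. They give

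$$
\frac{c_0}2\min\left\{1,\left(\frac{\mathcal W_0^2}n\right)^{1/3}\right\}\le\sup_{\mathcal W\le\mathcal W_0}\langle n|\varrho|n\rangle\le5\min\left\{1,\left(\frac{\mathcal W_0^2}n\right)^{1/3}\right\}.\tag{5.3}
$$

At $\mathcal W_0=1$, the supremum is the threshold $\omega_n$ of the Wigner negativity witnesses of Ref. [12]. These thresholds therefore tend to zero, with exact order $n^{-1/3}$.

### *5.2 CPA of multimode pair states*

By (3.12), the exponent $1/3$ holds for any fixed number of internal modes. We now show that it fails when this number grows with $n$, even for independent beams.

Take $T=R=1/2$, $\eta=1$, an integer $w\ge2$, and $K=w^4$. Put $\hat A=\sum_{i=1}^K\hat a_i^2$, and let $|j\rangle\propto(\hat A^\dagger)^j|0\rangle$ be the normalized state of $j$ photon pairs. The commutation relations give

$$
\hat A|j\rangle=\sqrt{2j(2j+K-2)}\,|j-1\rangle.
$$

We prepare the two beams in the states

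$$
|f_\pm\rangle=\sqrt{\frac2w}\sum_{l=1}^{w-1}(\pm1)^l\sin\frac{\pi l}w\,|K+l\rangle,\tag{5.4}
$$

with $f_+$ in beam $a$ and $f_-$ in beam $b$.

Each beam has mean photon number $\bar N=2K+w$. The pair amplitude is $\langle\hat A\rangle=\pm\mathcal A$ in the states $f_\pm$, where $\mathcal A\ge\sqrt6\,K\cos(\pi/w)$. The states are invariant under real rotations of the internal modes. Hence $\langle\hat a_i^\dagger\hat a_j\rangle=\delta_{ij}\bar N/K$ and $\langle\hat a_i\hat a_j\rangle=\delta_{ij}\mathcal A/K$. The same holds for beam $b$, with $-\mathcal A$ in place of $\mathcal A$.

The absorbed number is

$$
\hat N=\frac{\hat N_a+\hat N_b}2+\hat J,\qquad\hat J=\frac12\sum_i(\hat a_i^\dagger\hat b_i+\hat b_i^\dagger\hat a_i).
$$

The operator $\hat J$ changes the parity of $\hat N_a$. So it has zero mean and is uncorrelated with the first term, whose variance is at most $w^2/2$. The moments above give

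$$
\langle\hat J^2\rangle=\frac12\left[\bar N+\frac{\bar N^2-\mathcal A^2}K\right]\le\frac12\left[5w+\frac{w^2}K+6K\sin^2\frac\pi w\right]=O(w^2).\tag{5.5}
$$

The absorbed number thus has mean $2w^4+w$ and standard deviation $O(w)$. By Chebyshev's inequality, some $n=2w^4+O(w)$ satisfies

$$
P_n\ge c_1n^{-1/4},\tag{5.6}
$$

with a universal constant $c_1>0$. The dependence on $K$ in (3.12) therefore cannot be removed.

## 6. Summary and conclusions

Table 1 collects the results. The beams are single-mode and the absorption is perfect, unless stated otherwise. The sign $\asymp$ means equality up to universal constant factors.

Table 1. Largest probability of absorbing exactly $n$ photons.

| Input state | Largest $P_n$ | Notes |
|---|---|---|
| Classical | $e^{-n}n^n/n!$ | Any $T$ and $\eta$ |
| Separable, or with positive partial transpose | $\asymp\min\{1,(TRn)^{-1/3}\}$ | Attained by product states |
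| Schmidt number $\le D$, or $\mathcal N\le D$ | $\asymp\min\{1,(D^2/TRn)^{1/3}\}$ | Attained by (4.3) |
| Non-negative Wigner function | $\le5n^{-1/3}$ | Includes all EPR states |
| Unrestricted, with $\eta<1$ | $\asymp\min\{1,[(1-\eta)n]^{-1/2}\}$ | Set by the absorber alone |
| Separable, with about $n/2$ modes per beam | $\ge c_1n^{-1/4}$ | $T=R$, infinitely many $n$ |

We have extended the standing-wave theory of CPA from particular families of states to an optimization over all states. For single-mode beams, absorbing exactly $n$ photons with probability $P$ requires

$$
D\ge(P/10)^{3/2}\sqrt{4TRn}\qquad\text{and}\qquad1-\eta\le\frac{1.44}{P^2n}.
$$

Up to constant factors, including one in $P$, these two conditions are also sufficient. Read in reverse, the first one turns a measured absorption probability into a lower bound on the Schmidt number of the incident light.

Two questions remain open. We have not determined the best numerical constants in (1.1), and we have no upper bound matching (5.6) when the number of modes is unrestricted.
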